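\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs,hyperref}
\usepackage[letterpaper,hmargin=1.0in,vmargin=1.0in]{geometry}
\parskip \smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{maintheorem}{Theorem}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}

\begin{document}
\title{The Limiting Measure of TASEP with a Slow Bond: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the Totally Asymmetric Simple Exclusion Process (TASEP) on $\Z$ with the jump rate across one bond lowered to $r<1$. Basu, Sidoravicius and Sly showed that any such defect reduces the current. Building on this, Basu, Sarkar and Sly proved a conjecture recorded by Liggett: from the step initial condition, the process converges to an invariant measure which is asymptotically product Bernoulli, with density $\rho<\frac12$ at $\infty$ and $1-\rho$ at $-\infty$. We give a short proof of their theorem. Like the original, it takes the reduction of the current as given. Beyond that it needs only ergodic theorems, the invariance of product measures for ordinary TASEP, and one deterministic inequality for height functions. The moderate deviation estimates, coalescence bounds and local limit theorem of the original argument are not used.
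\end{abstract}

\section{Introduction}
In TASEP, particles on $\Z$ attempt jumps to the right at rate one, and a jump onto an occupied site is suppressed. The product Bernoulli measure of density $\rho$ is invariant and carries the current $\rho(1-\rho)$. Janowsky and Lebowitz \cite{JL1,JL2} asked what happens when a single bond is slowed down. These product measures then cease to be invariant, and one expects a queue to form behind the defect. Liggett \cite[p.~307]{Lig99} set out the conjectured description of the resulting steady state, and Basu, Sarkar and Sly \cite{BSS17} proved it. The purpose of this paper is to give a simpler proof of their main theorem.

\subsection{Formal Definitions and Main Result}
Fix $r\in(0,1)$. TASEP with a slow bond is the Feller process on $\{0,1\}^{\Z}$ with generator
\[
\mathscr{L}^{(r)}f(\eta)=\sum_{x\in\Z}r_x\,\eta(x)(1-\eta(x+1))\bigl(f(\eta^{x,x+1})-f(\eta)\bigr).
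\]
Here $r_0=r$, $r_x=1$ for $x\neq0$, and $\eta^{x,x+1}$ is $\eta$ with the values at $x$ and $x+1$ exchanged. Write $P^{(r)}_t$ for the semigroup, $\eta^{\rm step}=\mathbf{1}_{(-\infty,0]}$ for the step initial condition, and $\nu_\rho$ for the product Bernoulli measure of density $\rho$.

\begin{definition}
A probability measure $\nu$ on $\{0,1\}^{\Z}$ is asymptotically equivalent to $\nu_\rho$ at $\infty$ (resp.\ $-\infty$) if the law of $\eta(n+\cdot)$ under $\nu$ converges weakly to $\nu_\rho$ as $n\to\infty$ (resp.\ $n\to-\infty$).
\end{definition}

The following is Theorem 1 of \cite{BSS17}, together with the value of $\rho$ found there.

\begin{maintheorem}\label{t:main}
For every $r\in(0,1)$ there are $\rho<\frac12$ and an invariant measure $\nu_*$ for $\mathscr{L}^{(r)}$ such that
\[
\delta_{\eta^{\rm step}}P^{(r)}_t\Rightarrow\nu_*\qquad\text{as }t\to\infty,
\]
and $\nu_*$ is asymptotically equivalent to $\nu_\rho$ at $\infty$ and to $\nu_{1-\rho}$ at $-\infty$. The density is determined by $\rho(1-\rho)=1/\kappa$, with $\kappa$ as in Theorem \ref{t:slow} below.
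\end{maintheorem}

\subsection{Background and Inputs}
Let $L_n$ be the time of the $n$-th jump across the slow bond, starting from $\eta^{\rm step}$. We quote one result about the model, the solution of the slow bond problem.

\begin{theorem}[\cite{BSS14}, Theorem 2]\label{t:slow}
For every $r\in(0,1)$ there is a constant $\kappa\in(4,\infty)$ such that $L_n/n\to\kappa$ almost surely.
\end{theorem}

Convergence to a finite constant, almost surely and in mean, follows from superadditivity; see \cite[Section 2.1]{Sep01}. The content of \cite{BSS14} is the strict inequality $\kappa>4$. This is a deep result, and it is equally the starting point of \cite{BSS17}. Any proof of Theorem \ref{t:main} has to quote it or reprove it, since convergence to $\nu_*$ forces the asymptotic current to be $\rho(1-\rho)<\frac14$. Our other inputs are textbook facts: the graphical construction and the invariance of $\nu_\rho$ for ordinary TASEP \cite[Part III]{Lig99}, the ergodic theorems of Birkhoff and Kingman, and Hoeffding's inequality.

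Theorem \ref{t:slow} concerns only the current. The corresponding macroscopic density profile was found by Sepp\"al\"ainen \cite{Sep01}. To our knowledge, \cite{BSS17} contains the only earlier proof of the microscopic statement, Theorem \ref{t:main}. It works in exponential last passage percolation. Quantitative pinning estimates give the convergence of time averaged occupation measures, and a local limit theorem then removes the averaging. The behaviour at $\pm\infty$ is obtained from moderate deviation bounds of integrable origin, transversal fluctuation estimates, and the coalescence theorem of \cite{BSS19}. We replace all of these steps. In exchange we obtain no rates of convergence, and we do not treat the further results of \cite{BSS17}, such as those on other initial conditions.

\subsection{Outline of the Proof}
We work with height functions driven by Poisson clocks. This describes the configuration at a fixed time directly, so no time averaging is needed. The slow bond process is started at a time $s\to-\infty$ and observed at time $0$. It is compared throughout with stationary ordinary TASEPs that use the same clocks away from the origin.

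The stationary process of density $\frac12$ carries a larger current than the slow bond process. Consequently, a long silence of the slow clock has a positive chance of creating a \emph{renewal time}, at which the process can be restarted from the step without changing what is seen near the origin much later. The configuration at time $0$ therefore converges almost surely. To identify the limit at a distant site $x$, we find to first order the time at which a geodesic to $x$ leaves the origin, and do the same for stationary processes with densities slightly above and below $\rho$. These times differ, which forces geodesics to cross. The crossings squeeze the limiting configuration between the two stationary ones.

Several of these ideas come from earlier work. Pinning of geodesics, and comparison with a stationary process whose geodesics have the matching direction, are the guiding ideas of \cite{BSS17}. That pinning should make geodesics converge almost surely is already remarked in \cite{BSS14}. Our geodesics are a version of the backwards paths of Ferrari \cite{Fer18} and Bufetov and Ferrari \cite{BF22}, which are closely related to the variational coupling used in \cite{Sep01}. Starting in the remote past is coupling from the past \cite{PW96}. Similar renewal points appear in Foss, Martin and Schmidt \cite{FMS14}, and Bakhtin \cite{Bak13} uses localisation of minimisers in the same spirit for the Burgers equation. Squeezing increments between stationary ones by path crossing is the method of Cator and Pimentel \cite{CP15}; see also \cite{GRS17}. What is added here is a definition of renewal times through the stationary process, and the observation that laws of large numbers then suffice for the whole of Theorem \ref{t:main}.

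\subsection{Organization of the Paper}
Section \ref{s:geo} introduces height functions and geodesics. Section \ref{s:conv} proves the convergence to an invariant measure, and Section \ref{s:couple} identifies this measure far from the origin.

\section{Height Functions and Geodesics}\label{s:geo}
Take independent Poisson processes on $\R$, called clocks: $\Pi_x$ of rate one for each $x\in\Z$, and $\Pi_*$ of rate $r$. The \emph{ordinary} dynamics uses $\Pi_x$ at each site $x$. The \emph{slow} dynamics is the same except that it uses $\Pi_*$ at site $0$. Almost surely no two clocks ring together, and during every bounded time interval there are silent sites arbitrarily far to the left and to the right. We work on this event.

A \emph{height process} for either dynamics is a function $h:\Z\times I\to\Z$, where $I=[s,\infty)$ or $I=\R$, with the following properties. It is right continuous in time, and heights at adjacent sites differ by $\pm1$. The height at $x$ is constant between rings of the clock at $x$, and at each ring $t$ after the initial time it is updated to
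\begin{equation}\label{e:rule}
h(x,t)=1+\min\{h(x-1,t),\,h(x+1,t)\}.
\end{equation}
The silent sites cut $\Z$ into finite blocks, so the initial heights determine $h$. The update raises a local minimum by $2$ and otherwise does nothing. Hence the configuration defined by
\begin{equation}\label{e:config}
h(x,t)-h(x-1,t)=1-2\eta_t(x)
\end{equation}
evolves as TASEP, with or without the slow bond, and $h(x,\cdot)$ increases by $2$ at each jump from $x$ to $x+1$. Updates preserve the pointwise order of height functions and never lower a height. In particular, deleting rings cannot raise any height.

\subsection{The Comparison Inequality}
We draw time vertically and call $\{0\}\times\R$ the \emph{axis}. By a point we mean an element of $\Z\times\R$.

\begin{definition}
A geodesic of a height process $h$ is a path made of finitely many pieces of two kinds:
\begin{itemize}
\item vertical segments from $(y,u)$ up to $(y,v)$, where the clock used by $h$ at $y$ is silent in $(u,v]$;
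\item horizontal steps from $(y,u)$ to $(y\pm1,u)$ along which $h$ increases by one.
\end{itemize}
\end{definition}

A geodesic can be traced back from any point to any earlier time in $I$. Go down to the most recent ring at the current site, step to a neighbour attaining the minimum in \eqref{e:rule} (the left one in case of a tie), and repeat until the desired time is reached. The path is trapped between two silent sites, so this takes finitely many steps.

\begin{lemma}\label{l:compare}
Let $\gamma$ be a geodesic of $h$ from $p$ to $q$, and let $h'$ be a height process defined along $\gamma$. Suppose that $h$ and $h'$ follow the same dynamics, or that $\gamma$ avoids the axis except possibly at its endpoints. Then
\[
h'(q)-h'(p)\leq h(q)-h(p).
\]
\end{lemma}

\begin{proof}
On each vertical segment the two processes use the same clock, so both are constant. On each horizontal step $h$ increases by one and $h'$ by at most one.
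\end{proof}

\subsection{The Step Initial Condition}
Let $W_s$ be the slow height process started at time $s$ from $W_s(x,s)=|x|$, which corresponds to $\eta^{\rm step}$. Set
\[
T(s,t)=W_s(0,t).
\]
Every point $q=(x,t)$ with $t\geq s$ is reached by a geodesic of $W_s$ from $(0,s)$: trace back to time $s$, and then move horizontally to the axis. Applying Lemma \ref{l:compare} to such a geodesic of $W_u$, with $h'=W_s$, gives
\begin{equation}\label{e:sub}
W_s(q)\leq T(s,u)+W_u(q)\qquad\text{for }s\leq u\leq t.
\end{equation}
In particular $T(s,t)\leq T(s,u)+T(u,t)$. Also $T(s,t)$ is nonnegative and at most twice the number of rings of $\Pi_*$ in $(s,t]$. It is nondecreasing in $t$, and it is nonincreasing in $s$ because $W_s(x,u)\geq|x|=W_u(x,u)$. Kingman's theorem, applied forwards and backwards in time, thus gives a constant $\lambda$ such that almost surely
\begin{equation}\label{e:lln}
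\lim_{t\to\infty}\frac{T(0,t)}{t}=\lim_{t\to\infty}\frac{T(-t,0)}{t}=\lim_{t\to\infty}\frac{\E T(0,t)}{t}=\lambda.
\end{equation}
Since $T(0,t)$ is twice the number of jumps across the slow bond by time $t$, Theorem \ref{t:slow} says that
\begin{equation}\label{e:gap}
\lambda=2/\kappa\in(0,\tfrac12).
\end{equation}
This is our only use of that theorem. Write $\lambda_m=(1-m^2)/2$, and define $\sigma\in(0,1)$ and $\rho$ by
\[
\lambda_\sigma=\lambda,\qquad \rho=\frac{1-\sigma}{2}.
\]
Then $\rho<\frac12$ and $\rho(1-\rho)=1/\kappa$.

\subsection{The Stationary Processes}
Let $M$ be the countable set $(\Q\cap[0,1))\cup\{\sigma\}$. For each $m\in M$, let $(\eta^m_t)_{t\in\R}$ be an ordinary TASEP driven by the clocks $(\Pi_x)$ and jointly stationary with them, such that $\eta^m_t$ has law $\nu_{(1-m)/2}$ and is independent of the rings after time $t$. To construct it, start from this invariant measure at time $-n$. The joint laws of the process and the clocks after time $-n$ are consistent in $n$, so Kolmogorov's extension theorem applies. We take these processes conditionally independent given $(\Pi_x)$, and we take $\Pi_*$ independent of all of this.

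Let $g_m$ be the ordinary height process of $\eta^m$, normalised by $g_m(0,0)=0$.

\begin{lemma}\label{l:shape}
Almost surely, for every $m\in M$,
\[
g_m(x,t)=mx+\lambda_m t+o(|x|+|t|)\qquad\text{as }|x|+|t|\to\infty.
\]
\end{lemma}

\begin{proof}
The increments $g_m(0,n+1)-g_m(0,n)$, $n\in\Z$, form a stationary sequence with mean $2\cdot\frac{1-m}{2}\cdot\frac{1+m}{2}=\lambda_m$. By Birkhoff's theorem, $g_m(0,n)/n$ converges to the same limit $V$ as $n\to\infty$ and as $n\to-\infty$, and $\E V=\lambda_m$. For every $x$ we also have $V=\lim_{n\to\infty}(g_m(x,n)-g_m(x,0))/n$. Thus $V$ is a translation invariant function of the i.i.d.\ family $(\eta^m_0(x),\Pi_x\cap(0,\infty))_{x\in\Z}$, and so $V=\lambda_m$.

Next, $g_m(x,n)-g_m(0,n)$ is a sum of $|x|$ independent signs, with total mean $mx$. By Hoeffding's inequality, it differs from its mean by more than $\delta(|x|+|n|)$ with probability at most $2e^{-\delta^2(|x|+|n|)/2}$. This is summable over $(x,n)\in\Z^2$ for every $\delta>0$, which proves the claim at integer times. Monotonicity in $t$ extends it to all times.
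\end{proof}

\section{Convergence to an Invariant Measure}\label{s:conv}
In this section we show that the height process, centred at the point $(0,0)$, stabilises as its starting time recedes.

\begin{theorem}\label{t:conv}
Almost surely, for every $q\in\Z^2$ the difference $W_s(q)-T(s,0)$ takes a single value $B(q)$ for all sufficiently negative $s\in\R$. Moreover, almost surely
\begin{equation}\label{e:Blln}
B(0,-n)=-\lambda n+o(n)\qquad\text{as }n\to\infty.
\end{equation}
\end{theorem}

The proof compares $W_s$ with $g_0$, the stationary process of density $\frac12$. Put $F(t)=g_0(0,t)$. Call $\tau$ a \emph{renewal time} if
\begin{equation}\label{e:renewal}
T(u,\tau)\leq F(\tau)-F(u)\ \text{ for all }u\leq\tau,\qquad T(\tau,v)\leq F(v)-F(\tau)\ \text{ for all }v\geq\tau.
\end{equation}
We need two lemmas. The first shows that renewal times occur.

\begin{lemma}\label{l:positive}
With positive probability, $0$ is a renewal time.
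\end{lemma}

\begin{proof}
By Lemma \ref{l:shape}, $F(t)/t\to\frac12$ as $t\to\pm\infty$. So by \eqref{e:lln} and \eqref{e:gap} there is a constant $K$ such that, with probability at least $\frac12$, the inequalities \eqref{e:renewal} with $\tau=0$ hold for all $u\leq-K$ and all $v\geq K$. Now delete the rings of $\Pi_*$ in $[-K,K]$. This leaves $F$ unchanged and does not increase $T$, so those inequalities persist. The remaining ones hold as well, since their left sides are now zero and $F$ is nondecreasing. The deletion produces the original law conditioned on $\Pi_*\cap[-K,K]=\emptyset$. Hence $0$ is a renewal time with probability at least $\frac12e^{-2rK}$.
\end{proof}

The second lemma shows that the process may be restarted at a renewal time $\tau$. The idea is that an excursion of a geodesic from the axis which straddles time $\tau$ can be rerouted through $(0,\tau)$ at no cost.

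\begin{lemma}\label{l:restart}
Let $\tau$ be a renewal time, and let $q=(x,t)$ with $t\geq\tau$ satisfy
\begin{equation}\label{e:cone}
W_\tau(q)\leq g_0(q)-F(\tau).
\end{equation}
Then $W_s(q)=T(s,\tau)+W_\tau(q)$ for every $s\leq\tau$.
\end{lemma}

\begin{proof}
Take a geodesic of $W_s$ from $(0,s)$ to $q$. Let $(0,u)$ be its last point on the axis with time at most $\tau$. Let $p$ be its first point on the axis with time at least $\tau$, or $p=q$ if there is none. In either case \eqref{e:cone} holds with $p$ in place of $q$, since on the axis it is the second inequality in \eqref{e:renewal}. The geodesic avoids the axis strictly between $(0,u)$ and $p$. Using first Lemma \ref{l:compare} with $h'=g_0$, then \eqref{e:renewal} and \eqref{e:cone}, and finally subadditivity, we get
\begin{align*}
W_s(p)&\geq T(s,u)+\bigl(F(\tau)-F(u)\bigr)+\bigl(g_0(p)-F(\tau)\bigr)\\
&\geq T(s,u)+T(u,\tau)+W_\tau(p)\\
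&\geq T(s,\tau)+W_\tau(p).
\end{align*}
By Lemma \ref{l:compare} again, $W_s-W_\tau$ does not decrease along the geodesic from $p$ to $q$. Thus $W_s(q)\geq T(s,\tau)+W_\tau(q)$. The reverse inequality is \eqref{e:sub}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:conv}]
Fix $q=(x,t)\in\Z^2$. Almost surely, as $\tau\to-\infty$,
\[
W_\tau(q)\leq|x|+T(\tau,0)+T(0,|t|)=\lambda|\tau|+o(|\tau|),\qquad g_0(q)-F(\tau)=\tfrac12|\tau|+o(|\tau|).
\]
As $\lambda<\frac12$, both $q$ and $(0,0)$ satisfy \eqref{e:cone} for all sufficiently negative $\tau$. If such a $\tau$ is a renewal time, Lemma \ref{l:restart} gives
\[
W_s(q)-T(s,0)=W_\tau(q)-T(\tau,0)\qquad\text{for all }s\leq\tau.
\]
By stationarity and Lemma \ref{l:positive}, every integer has the same positive probability of being a renewal time. So with positive probability infinitely many negative integers are renewal times. It follows that the event
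\[
\bigl\{\text{for all }q,q'\in\Z^2,\ W_s(q)-W_s(q')\text{ is constant for all sufficiently negative }s\bigr\}
\]
has positive probability. This event depends only on the clocks and is invariant under their unit time shift, which is ergodic. It therefore has probability one, and the first assertion follows.

The variables $B(0,n)-B(0,n-1)=\lim_{s\to-\infty}(T(s,n)-T(s,n-1))$ are the time shifts of a single function of the clocks, so they form a stationary ergodic sequence. Since $0\leq T(s,0)-T(s,-1)\leq T(-1,0)$, dominated convergence shows that their mean is
\[
\lim_{j\to\infty}\bigl(\E T(0,j)-\E T(0,j-1)\bigr).
\]
Taking Ces\`aro averages and using \eqref{e:lln}, this limit is $\lambda$. Birkhoff's theorem now gives \eqref{e:Blln}.
\end{proof}

Let $\eta^*$ be the configuration associated with $B(\cdot,0)$ through \eqref{e:config}, and let $\nu_*$ be its law. The configuration associated with $W_{-t}(\cdot,0)$ has law $\delta_{\eta^{\rm step}}P^{(r)}_t$, and by Theorem \ref{t:conv} it converges almost surely to $\eta^*$ in the product topology. Hence
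\begin{equation}\label{e:weak}
\delta_{\eta^{\rm step}}P^{(r)}_t\Rightarrow\nu_*\qquad\text{as }t\to\infty.
\end{equation}
By the Feller property, $\nu_*$ is invariant.

\section{Comparison with Stationary TASEP Far from the Origin}\label{s:couple}
It remains to identify $\nu_*$ at $\pm\infty$. We shall deduce this from the following ordering.

\begin{theorem}\label{t:order}
Let $m\in M\setminus\{0\}$. Almost surely, for all sufficiently large $x$,
\[
\eta^*(x)\leq\eta^m_0(x)\quad\text{if }m<\sigma,\qquad\qquad \eta^*(x)\geq\eta^m_0(x)\quad\text{if }m>\sigma.
\]
\end{theorem}

Fix a realisation for which \eqref{e:lln} and the conclusions of Lemma \ref{l:shape} and Theorem \ref{t:conv} hold. The rest of the proof of Theorem \ref{t:order} is deterministic. To find the direction of a geodesic we test it against all the stationary processes at once, by means of the next lemma.

\begin{lemma}\label{l:direction}
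Let $m\in M\setminus\{0\}$. Consider a sequence of triples $(x,y,u)\in\Z^2\times[0,\infty)$ along which $N=|x|+|y|+u\to\infty$. Suppose that for every $k\in M$,
\begin{equation}\label{e:test}
g_k(x,0)-g_k(y,-u)\leq m(x-y)+\lambda_mu+o(N).
\end{equation}
Then $x-y=mu+o(N)$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:shape}, the left side of \eqref{e:test} is $k(x-y)+\lambda_ku+o(N)$. Rearranging,
\[
(k-m)(x-y-mu)\leq\tfrac12(k-m)^2u+o(N).
\]
Divide by $|k-m|N$, take the upper limit along the sequence, and let $k\to m$ from each side.
\end{proof}

For $x\geq1$, a \emph{final excursion} of $h$ to $x$ is a geodesic of $h$ from a point $(0,-u)$ to $(x,0)$ that does not return to the axis. We call $u$ its \emph{duration}. For each $x\geq1$, use Theorem \ref{t:conv} to choose $s(x)<0$ such that
\begin{equation}\label{e:sx}
W_{s(x)}(y,0)-T(s(x),0)=B(y,0)\qquad\text{for }y=x-1,\,x,\,x+1.
\end{equation}

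\begin{lemma}\label{l:duration}
The following hold as $x\to\infty$.
\begin{itemize}
\item[(a)] For $m\in M\setminus\{0\}$, the process $g_m$ has a final excursion $\beta^m_x$ to $x$ of duration $x/m+o(x)$.
\item[(b)] The process $W_{s(x)}$ has a final excursion $\alpha_x$ to $x$ of duration $x/\sigma+o(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Trace a geodesic of $g_m$ back from $(x,0)$. By Lemma \ref{l:compare}, every point $(y,-u)$ on it satisfies
\[
g_k(x,0)-g_k(y,-u)\leq g_m(x,0)-g_m(y,-u)\qquad\text{for all }k\in M.
\]
By Lemma \ref{l:shape}, \eqref{e:test} then holds along any sequence of such triples with $N\to\infty$. First fix $x$ and let $u\to\infty$. Lemma \ref{l:direction} gives $y=-mu+o(u)\to-\infty$, so the path reaches the axis. Stopping it at its first visit defines $\beta^m_x$. Now let $x\to\infty$, with $y=0$ and $u$ the duration of $\beta^m_x$. Lemma \ref{l:direction} gives $x=mu+o(x+u)$, that is, $u=x/m+o(x)$.

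(b) We first bound $B(x,0)$ from above. Let $w$ be the duration of $\beta^\sigma_x$, so that $w=O(x)$. For $s\leq-w$, Lemma \ref{l:compare} applied to $\beta_x^\sigma$ with $h'=W_s$ gives
\[
W_s(x,0)\leq T(s,-w)+g_\sigma(x,0)-g_\sigma(0,-w).
\]
Bound $T(s,-w)$ by $T(s,-\lfloor w\rfloor)$, subtract $T(s,0)$ from both sides, and let $s\to-\infty$. By \eqref{e:Blln}, Lemma \ref{l:shape} and the identity $\lambda_\sigma=\lambda$, we obtain
\begin{equation}\label{e:upper}
B(x,0)\leq B(0,-\lfloor w\rfloor)+g_\sigma(x,0)-g_\sigma(0,-w)=\sigma x+o(x).
\end{equation}
Now put $s=s(x)$ and take a geodesic of $W_s$ from $(0,s)$ to $(x,0)$. Let $\alpha_x$ be its part from the last visit to the axis onwards, and let $u$ be the duration of $\alpha_x$. For every $k\in M$,
\begin{align*}
g_k(x,0)-g_k(0,-u)&\leq W_s(x,0)-T(s,-u)&&\text{by Lemma \ref{l:compare}}\\
&\leq B(x,0)+T(-u,0)&&\text{by \eqref{e:sx} and subadditivity}\\
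&\leq\sigma x+\lambda_\sigma u+o(x+u)&&\text{by \eqref{e:upper} and \eqref{e:lln}.}
\end{align*}
Lemma \ref{l:direction} with $m=\sigma$ and $y=0$ yields $u=x/\sigma+o(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:order}]
Set $x'=x-1$ if $m<\sigma$, and $x'=x+1$ if $m>\sigma$. The paths $\alpha_x$ and $\beta^m_{x'}$ lie in the quadrant $[0,\infty)\times(-\infty,0]$ and run from its vertical side to its horizontal side. By Lemma \ref{l:duration}, for large $x$ the one that ends further to the left starts strictly lower. Their endpoints thus alternate along the boundary of the quadrant, so the paths intersect. Paths that meet inside a horizontal step also share its endpoints, so there is a common point $p\in\Z\times\R$.

Let $D=W_{s(x)}-g_m$. By Lemma \ref{l:compare}, from $p$ onwards $D$ does not decrease along $\alpha_x$ and does not increase along $\beta^m_{x'}$. Hence
\[
D(x',0)\leq D(p)\leq D(x,0).
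\]
By \eqref{e:config} and \eqref{e:sx},
\[
D(y,0)-D(y-1,0)=2\bigl(\eta^m_0(y)-\eta^*(y)\bigr)\qquad\text{for }y=x,\,x+1.
\]
So for all large $x$ we have $\eta^*(x)\leq\eta^m_0(x)$ if $m<\sigma$, and $\eta^*(x+1)\geq\eta^m_0(x+1)$ if $m>\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The convergence \eqref{e:weak} and the invariance of $\nu_*$ were proved in Section \ref{s:conv}. Let $E\subset\Z$ be finite, and let $a_n$ be the probability that $\eta^*\equiv1$ on $n+E$. For rationals $0<m<\sigma<m'<1$, Theorem \ref{t:order} gives
\[
\Bigl(\frac{1-m'}{2}\Bigr)^{|E|}\leq\liminf_{n\to\infty}a_n\leq\limsup_{n\to\infty}a_n\leq\Bigl(\frac{1-m}{2}\Bigr)^{|E|}.
\]
Letting $m,m'\to\sigma$ shows that $a_n\to\rho^{|E|}$. By inclusion--exclusion, the probability of every shifted cylinder event converges to its value under $\nu_\rho$. Thus $\nu_*$ is asymptotically equivalent to $\nu_\rho$ at $\infty$.

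Finally, the initial height $|x|$, the rule \eqref{e:rule} and the clock rates are all symmetric under $x\mapsto-x$. Hence $(B(-x,0))_{x\in\Z}$ has the same law as $(B(x,0))_{x\in\Z}$, which by \eqref{e:config} means that $(1-\eta^*(1-x))_{x\in\Z}$ has law $\nu_*$. It follows that $\nu_*$ is asymptotically equivalent to $\nu_{1-\rho}$ at $-\infty$.
\end{proof}

\end{document}
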